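\documentclass[]{aa}
\usepackage{amsmath}
\usepackage{txfonts}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Min}{M_{\rm in}}
\newcommand{\sB}{\sigma_{\rm B}}
\newcommand{\dd}{\mathrm{d}}
\begin{document}

\title{Can merging black holes like GW150914 keep enough gas for a
gamma-ray burst? Not if the gas is viscous.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\abstract
{Isolated black hole binaries are expected to merge without light because
their gas is swallowed long beforehand. Existing estimates of the gas that
remains depend on an assumed history or on a prescribed disc temperature.}
{We seek an upper limit on the remaining gas that holds for every initial mass
and every earlier history.}
{We compare the entropy that viscous heating must produce with the entropy that
radiation can remove and that the gas can store. No symmetry, thermal
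equilibrium or model of the tidal torque is assumed.}
{Ten seconds before a merger like GW150914, with viscosity parameter
$\alpha=0.1$ and no fresh supply: (1) a flow of any geometry, heated at least in
proportion to its gas pressure and radiating at most ten Eddington
luminosities, holds at most $2.3\times10^{-8}M_\odot$ around the primary;
(2) a standard disc, heated in proportion to its total pressure, holds at most
$2.6\times10^{-12}M_\odot$. The assumptions are needed only during the last
74 minutes and the last 30 seconds, respectively.}
{Viscously heated relic gas has far too little rest energy for the reported
gamma-ray counterpart of GW150914. An accretion-powered burst needs gas that is
supplied at a very high rate just before the merger, or that stays unheated
very close to a black hole.}

\titlerunning{An entropy limit on the gas in black hole mergers}
\maketitle

\section{Introduction}

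The gravitational wave (GW) event GW150914 came from two stellar mass black
holes (BHs) of about $36M_\odot$ and $29M_\odot$ (Abbott et al. 2016). Fermi/GBM
reported a possible electromagnetic (EM) counterpart of
$1.8\times10^{49}\,{\rm erg\,s^{-1}}$ lasting 1\,s (Connaughton et al. 2016),
which INTEGRAL did not see (Savchenko et al. 2016). Zhang et al. (2016,
hereafter Z16) argued that no counterpart should be expected, however the BHs
formed, because accretion is much faster than the orbital decay. This comparison
of time scales does not say how much gas is left. The quantitative limit in Z16,
a torus of at most $10^{-4}M_\odot$, was inferred from the observed flux.

Accretion slows down as a disc drains, so the remainder matters. Perna et al.
(2016) proposed that a disc can cool, lose its viscosity and deliver
$10^{-4}$--$10^{-3}M_\odot$ to the merger. Kimura et al. (2017) found that such a
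dead disc is revived by tides much earlier. They obtained a mass falling as
$\tau^{7/20}$, where $\tau$ is the time to merger, with a normalisation set by
the initial conditions. Ioka et al. (2017) gave order-of-magnitude arguments that
the disc is evaporated, or is blown away by a super-Eddington wind. Huang et al.
(2025) and Hatton et al. (2026) simulated the draining of such discs by spiral
shocks. Both prescribe the gas temperature, so their simulations give the
fraction of gas that survives and leave its absolute mass free.

For supermassive binaries, Chang et al. (2010) found numerically that the mass of
the inner disc forgets its initial value. Fontecilla et al. (2017) showed that
this disc becomes thick before the merger, and stopped their evolution of the
squeezed disc at that point. We know of no derivation of an upper limit that
holds for arbitrary initial mass and continues through the thick, non-steady
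stage.

Here we derive such a limit. The physical idea is related to the absence of thin
equilibrium discs above a maximum column density (Lightman \& Eardley 1974;
Abramowicz et al. 1988), but we do not use equilibria. We first obtain an
inequality from the entropy equation alone. We then evaluate it for a flow of
arbitrary geometry and for a standard disc, and finally apply it to EM
counterparts.

\section{Entropy budget of the gas around merging BHs}

We describe the gas as ideal ionised hydrogen and radiation at a common
temperature $T$. Let $\cR=2k/m_{\rm p}=1.651\times10^8\,{\rm erg\,g^{-1}K^{-1}}$,
and let $a_{\rm r}=4\sB/c$ be the radiation constant. The pressure $P$ and the
specific entropy $s$, in units of $\cR$, are
\begin{gather}
P=\rho\cR T\left(1+\frac y4\right),\qquad
y=\frac{4a_{\rm r}T^3}{3\cR\rho},\label{eq:P}\\
s=y+\ln y+\frac32\ln\frac{T_{\rm s}}{T},\qquad
T_{\rm s}=5.9\times10^{11}\,{\rm K}.\label{eq:s}
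\end{gather}
The term $y$ is the entropy of the radiation. The other two terms are the
Sackur--Tetrode entropy of the protons and electrons. We require $s\ge0$, as the
third law demands. In Eq.~(\ref{eq:s}) this excludes only densities above
$3\times10^4(T/10^6\,{\rm K})^{3/2}\,{\rm g\,cm^{-3}}$.

Let $\cD(t)$ be the moving region occupied by the gas under study, and let $m$ be
its mass. Gas may leave $\cD$ at any rate and with any entropy, whether into a
BH, in a wind or in a tidal stream. Gas may also enter, and $\Min$ is the total
mass that enters between times $t_0$ and $t$. The inner boundary of $\cD$ lies
outside the horizon, so the time at which gas crosses the horizon, discussed by
Z16, plays no part. The treatment is Newtonian.

Inside $\cD$, mass is conserved and
\begin{equation}
\rho\frac{{\rm D}s}{{\rm D}t}=\frac{q^+-q^-}{\cR T}
+\nabla\cdot(\rho\chi\nabla s).\label{eq:ent}
\end{equation}
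Here $q^+\ge0$ is the heating per unit volume from all sources, and $q^-\ge0$ is
the radiative loss. The arbitrary diffusivity $\chi\ge0$ represents turbulent
mixing in the usual mean-flow form (e.g. Braginsky \& Roberts 1995). Its flux
vanishes on the boundary, since exchange there is counted as outflow and inflow.
The fields are smooth, with shocks resolved and included in $q^+$. The velocity
field is arbitrary.

At the final time $t$ we assume that the gas fits in a volume $V$ and that its
internal energy is at most $mc^2$, as it is for gravitationally bound gas. This
limits the entropy it can store. The entropy density is a concave function of the
mass and energy densities, so the mass-averaged entropy $\bar s$ is largest for a
uniform state. That state has density $m/V$ and $a_{\rm r}T^4V\le mc^2$. Since
$s$ increases with $T$ at fixed $\rho$,
\begin{equation}
\bar s\le s_{\max}(m)\equiv y_1+\ln y_1+\frac32\ln\frac{T_{\rm s}}{T_1},
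\label{eq:smax}
\end{equation}
where
\begin{equation}
T_1=\left(\frac{mc^2}{a_{\rm r}V}\right)^{1/4},\quad
y_1=\left(\frac Km\right)^{1/4},\quad
K=\left(\frac{4}{3\cR}\right)^4a_{\rm r}Vc^6.\label{eq:K}
\end{equation}
The function $s_{\max}$ decreases with $m$.

Now choose a rate $\omega(t)\ge0$ and an increasing concave function $\Xi(s)$
with $\Xi(0)=0$. We will compare $\Xi(s)$ with a threshold that rises at the rate
$\omega$. Define
\begin{gather}
Y(t)=\int_{t_0}^t\omega\,\dd t',\qquad N(t)=\int_{t_0}^tJ\,\dd t',\\
J(t)=\int_{\cD}\left[\rho\omega-\Xi'(s)\frac{q^+-q^-}{\cR T}\right]_+\dd V,
\label{eq:J}
\end{gather}
with $[z]_+=\max(z,0)$. The quantity $J$ measures how far heating falls short of
keeping the gas in step with the threshold.

We use the convex test function method of conservation laws (e.g. Kruzhkov 1970).
Let $f(z)$ be smooth and convex, with $f=0$ for $z\le0$ and $0\le f'\le1$, and put
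$g(s,t)=f(Y(t)-\Xi(s))$. Then
\begin{equation}
0\le g\le Y,\qquad g_s=-f'\Xi',\qquad g_{ss}=f''\Xi'^2-f'\Xi''\ge0.
\end{equation}
Equation~(\ref{eq:ent}) gives
\begin{align}
\rho\frac{{\rm D}g}{{\rm D}t}={}&
f'\left(\rho\omega-\Xi'\frac{q^+-q^-}{\cR T}\right)\nonumber\\
&+\nabla\cdot(\rho\chi g_s\nabla s)-\rho\chi g_{ss}|\nabla s|^2.
\end{align}
Integrate this over $\cD$. The first term contributes at most $J$, the second
contributes nothing, and the third is not positive. Outflow can only lower
$\int g\,\dd m$, and each unit of inflowing mass raises it by at most $Y$.

At $t_0$ we have $Y=0$ and $s\ge0$, so $g=0$ everywhere, however much gas is
present. This is why the initial mass drops out. Integrating in time and letting
$f(z)\to[z]_+$, we obtain
\begin{equation}
\int_{\cD(t)}[Y-\Xi(s)]_+\,\dd m\le N+Y\Min.\label{eq:budget}
\end{equation}
By Jensen's inequality and Eq.~(\ref{eq:smax}), the left side is at least
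$m[Y-\Xi(s_{\max}(m))]$.

Take any trial mass $m_1$ and any $X$ with $\Xi(s_{\max}(m_1))\le X<Y$. If
$m\ge m_1$, the left side of Eq.~(\ref{eq:budget}) is at least $m(Y-X)$. We have
therefore shown that
\begin{equation}
m\le\max\left\{m_1,\ \frac{N+Y\Min}{Y-X}\right\}.\label{eq:main}
\end{equation}
Nothing before $t_0$ enters this inequality. It remains to bound $J$.

The orbit enters only through the size of $\cD$. For BH masses $M$ and $M'$, the
separation $a$ obeys (Peters 1964)
\begin{equation}
\tau=\frac{5}{256}\frac{c^5a^4}{G^3MM'(M+M')}.
\end{equation}
We let $\cD$ extend to $r=\lambda a$ from the BH of mass $M$. The tidal truncation
radius corresponds to $\lambda\simeq0.3$ (Paczy\'nski 1977). We take
\begin{equation}
\omega=\frac32\alpha\left(\frac{GM}{r^3}\right)^{1/2}\propto\tau^{-3/8},
\qquad W(\tau)\equiv\int_0^\tau\omega\,\dd\tau'=\frac85\omega\tau.
\label{eq:omega}
\end{equation}
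If $t_0$ and $t$ correspond to times $\tau_0$ and $\tau$ before the merger, then
$Y=W(\tau_0)-W(\tau)$.

Unless stated otherwise, numerical values are for $M=36M_\odot$, $M'=29M_\odot$,
$\lambda=0.3$, $\alpha=0.1$ and $\tau=10$\,s. They give
$r=7.22\times10^7$\,cm, $\omega=16.9\,{\rm s^{-1}}$ and $W=270.4$.

\section{The case for a flow of arbitrary geometry}

Let $\cD$ lie in the sphere of radius $r$, so that $V=4\pi r^3/3$. For
$\tau\le\tau'\le\tau_0$ we assume
\begin{gather}
q^+\ge\omega\rho\cR T,\label{eq:G1}\\
\int_{T<\theta}q^-\,\dd V\le\min\{4\pi r^2\sB\theta^4,\ L\}
\quad\mbox{for all }\theta>0.\label{eq:G2}
\end{gather}

A stress $\alpha P$ in a Keplerian flow of angular velocity $\Omega$ dissipates
$\frac32\alpha\Omega P$ per unit volume (Shakura \& Sunyaev 1973).
Equation~(\ref{eq:G1}) keeps only the gas pressure and the slowest orbit in
$\cD$. It therefore covers stresses proportional to the gas pressure, to the
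total pressure or to their geometric mean. Tidal heating only adds to $q^+$. For
non-Keplerian rotation, Eq.~(\ref{eq:G1}) defines $\alpha$.

Equation~(\ref{eq:G2}) says that gas cooler than $\theta$ does not outshine a
black sphere at that temperature, and that the total radiative loss is at most
$L$. We adopt $L=10L_{\rm E}=4.5\times10^{40}\,{\rm erg\,s^{-1}}$, where
$L_{\rm E}=4\pi GMc/\kappa$ and $\kappa=0.4\,{\rm cm^2g^{-1}}$. For comparison, a
disc whose flux is everywhere below the local Eddington flux radiates at most
$L_{\rm E}\ln(r/r_{\rm in})$, where $r_{\rm in}$ is its inner radius. This is less
than $5L_{\rm E}$ here. Heat carried away by moving gas is not restricted.

Choose $\Xi(s)=s$. By Eq.~(\ref{eq:G1}), the integrand of $J$ is at most
$q^-/\cR T$. Write $1/T=\int_T^\infty\theta^{-2}\dd\theta$ and define $T_{\rm e}$
by $L=4\pi r^2\sB T_{\rm e}^4$. Then Eq.~(\ref{eq:G2}) gives
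\begin{equation}
J\le\frac1\cR\int_0^\infty\min\{4\pi r^2\sB\theta^4,L\}
\frac{\dd\theta}{\theta^2}=\frac{4L}{3\cR T_{\rm e}}\equiv J_{\rm b}.
\end{equation}
This is the familiar entropy flux of a black body, divided by $\cR$. It scales as
$\tau^{1/8}$, so the mass $m_{\rm r}\equiv J_{\rm b}/\omega$ scales as
$\tau^{1/2}$. Gas more massive than $m_{\rm r}$ produces entropy faster than it
can radiate it.

We take the trial mass and the starting time to be
\begin{equation}
m_1=m_*\equiv\left(\frac{9}{4W}\right)^{2/3}m_{\rm r}^{5/6}K^{1/6},\qquad
\tau_0=\tau\left(\frac{m_*}{m_{\rm r}}\right)^2,\label{eq:mstar}
\end{equation}
with $W$, $m_{\rm r}$ and $K$ evaluated at $\tau$, and with $m_*>m_{\rm r}$. Let
$W_0=W(\tau_0)=W(m_*/m_{\rm r})^{5/4}$. These choices give
$J_{\rm b}(\tau_0)=m_*\omega(\tau_0)$, and hence
\begin{equation}
N\le\frac89J_{\rm b}(\tau_0)\tau_0=\frac59m_*W_0,\qquad
y_1(m_*)=\frac49W_0.
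\end{equation}
With $X=s_{\max}(m_*)$ we have $Y-X=(\frac59-\delta)W_0$, where
\begin{equation}
\delta=\frac{W+\ln y_1+\frac32\ln(T_{\rm s}/T_1)}{W_0}.
\end{equation}
For $0\le\delta<5/9$, Eq.~(\ref{eq:main}) becomes
\begin{equation}
m\le\frac{m_*+\frac95\Min}{1-\frac95\delta},\qquad
m_*\propto\alpha^{-3/2}L^{5/8}\lambda^{19/6}\tau^{1/8}.\label{eq:gen}
\end{equation}

For GW150914 we find $T_{\rm e}=1.05\times10^7$\,K,
$m_{\rm r}=2.05\times10^{24}$\,g and $K=3.68\times10^{40}$\,g. It follows that
$m_*=4.31\times10^{25}$\,g, $\tau_0=4.4\times10^3$\,s and $\delta=0.024$, so that
\begin{equation}
m(10\,{\rm s})\le2.3\times10^{-8}M_\odot+1.9\Min.\label{eq:gennum}
\end{equation}
At $T_1\simeq10^9$\,K pairs would begin to contribute. They can raise the
effective $a_{\rm r}$ by at most a factor $11/4$, which changes $m_*$ by 18\%.

\section{The case for a standard disc}

A much lower limit holds for the height-integrated disc model. Let $\Sigma$ be the
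surface density, $H$ the half thickness and $\rho=\Sigma/2H$. The derivation of
Eq.~(\ref{eq:main}) is unchanged if $\rho\,\dd V$ is replaced by $\Sigma\,\dd A$
and $q^\pm$ by the rates $Q^\pm$ per unit area. We assume
\begin{gather}
Q^+\ge\omega\Sigma P/\rho,\label{eq:S1}\\
(P/\rho)^{1/2}/\Omega\le H\le r,\label{eq:S2}\\
Q^-\le\min\left\{\frac{16\sB T^4}{3\kappa\Sigma},\ 2\sB T^4\right\}.
\label{eq:S3}
\end{gather}
Here $\Omega$ is the local vertical frequency, equal to $(GM/\varpi^3)^{1/2}$ at
cylindrical radius $\varpi$. The companion changes it by about 3\% at most, which
we neglect. Equation~(\ref{eq:S2}) allows us to take $V=2\pi r^3$.

Equation~(\ref{eq:S1}) is heating in proportion to the total pressure, the scaling
favoured by radiation MHD simulations (Hirose et al. 2009).
Equation~(\ref{eq:S2}) allows vertical support in addition to thermal pressure.
Equation~(\ref{eq:S3}) is radiative diffusion from two faces with opacity at least
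$\kappa$, capped by black body emission. The disc may be thick, eccentric,
advective and thermally unstable. No luminosity limit is imposed.

Fix a reference temperature $T_0$, and put $s_0=\frac32\ln(T_{\rm s}/T_0)$ and
$c_0=(\cR T_0)^{1/2}$. Define $\eta(s)>0$ by
\begin{equation}
s=s_0+\eta+\ln\eta.
\end{equation}
Thus $\eta$ is the value that $y$ would take if the gas were brought adiabatically
to $T_0$. By Eq.~(\ref{eq:s}),
\begin{equation}
u\equiv\frac32\ln\frac{T}{T_0}=y-\eta+\ln\frac y\eta,\label{eq:u}
\end{equation}
so $y-\eta$ has the sign of $u$.

We choose $\Xi'(s)=(1+\eta/4)^{-1}$, which is positive and decreasing. Using
$\dd s=(1+1/\eta)\dd\eta$ and $\Xi(0)=0$, we find
\begin{equation}
\Xi=s_0+\ln\eta+3\ln(1+\eta/4)+C,\qquad0<C<{\rm e}^{-s_0}.
\end{equation}
The constant $C$ is about $10^{-9}$ or less in all our applications and is
omitted below. If $T_1\ge T_0$, then $\eta\le y_1$ in the state that defines
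$s_{\max}$. We may then take
\begin{equation}
X=s_0+\ln y_1+3\ln(1+y_1/4),\qquad y_1=(K/m_1)^{1/4}.\label{eq:X}
\end{equation}

By Eqs.~(\ref{eq:P}) and (\ref{eq:S1}), the contribution $j$ to $J$ per unit area
satisfies
\begin{equation}
j\le\Sigma\omega\frac{[\eta-y]_+}{4+\eta}+\frac{4Q^-}{\cR T(4+\eta)}.
\label{eq:j}
\end{equation}
We treat hot and cool gas separately.

Where $T\ge T_0$, the first term vanishes. Equations~(\ref{eq:S3}), (\ref{eq:P})
and (\ref{eq:S2}) give
\begin{equation}
\frac{Q^-}{\cR T}\le\frac{cy}{2\kappa H}\le
\frac{c\Omega}{\kappa c_0}\,\frac{y\,{\rm e}^{-u/3}}{(4+y)^{1/2}}.
\end{equation}
Equation~(\ref{eq:u}) gives $0\le y-\eta\le u$, so
$(4+y)/(4+\eta)\le1+u/4\le{\rm e}^{u/3}$. Therefore
\begin{equation}
j\le\frac{c\Omega}{\kappa c_0}\,\frac{4y}{(4+y)^{3/2}}
\le\frac{4}{3\sqrt3}\,\frac{c\Omega}{\kappa c_0},
\end{equation}
where the maximum is taken at $y=8$.

Where $T<T_0$, the second term of Eq.~(\ref{eq:j}) is at most $2\sB T_0^3/\cR$.
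For the first term, let $\rho_0=4a_{\rm r}T_0^3/(3\cR\eta)$.
Equations~(\ref{eq:P}) and (\ref{eq:u}) give $\ln(\rho/\rho_0)=u+y-\eta<0$. The
first term is thus at most
\begin{equation}
\frac{2H\rho_0\,\omega\eta}{4}=\frac{8\omega H}{3c}\,\frac{\sB T_0^3}{\cR}
\le\frac{\sB T_0^3}{\cR},
\end{equation}
provided that $\omega r\le3c/8$. In all our applications $\omega r<0.05c$.

Adding the two cases and integrating over the disc, we obtain
\begin{equation}
J\le\frac{3\pi r^2\sB T_0^3}{\cR}
+\frac{4}{3\sqrt3}\frac{c}{\kappa c_0}\int\Omega\,\dd A,\label{eq:Jdisc}
\end{equation}
with $\int\Omega\,\dd A\le4\pi(GMr)^{1/2}$. This bound does not involve $\Sigma$.

For GW150914 we take $T_0=6\times10^5$\,K, so that $s_0=20.7$. With
$x=\tau'/10\,{\rm s}$,
\begin{equation}
J\le\left(3.64\times10^{21}x^{1/2}+4.28\times10^{22}x^{1/8}\right)
{\rm g\,s^{-1}}.
\end{equation}
For $\tau_0=30$\,s this gives $N\le1.03\times10^{24}$\,g, while $Y=267$. We have
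$K=5.52\times10^{40}$\,g. The trial mass $m_1=5.1\times10^{21}$\,g then has
$T_1=1.3\times10^8$\,K, $y_1=5.7\times10^4$ and $X=60.4$. Hence
$N/(Y-X)<m_1$ and $Y/(Y-X)<1.3$.

The same calculation works at any earlier time. Take $\tau_0=3\tau$, and scale
$T_0\propto\tau^{-3/28}$ and $m_1\propto\tau^{31/56}$. Both terms of
Eq.~(\ref{eq:Jdisc}) then scale as $\tau^{5/28}$, so the bound on $N/Y$ stays
proportional to $m_1$. The ratio $T_1/T_0$ increases with $\tau$. The value of $X$
increases by at most $\frac5{14}\ln(\tau/10\,{\rm s})$, so $X/Y$ decreases.
Equation~(\ref{eq:main}) therefore gives, for every $\tau\ge10$\,s,
\begin{equation}
m(\tau)\le2.6\times10^{-12}M_\odot
\left(\frac{\tau}{10\,{\rm s}}\right)^{31/56}+1.3\Min.\label{eq:std}
\end{equation}

This limit is not far from the best that the assumptions allow. They admit the
thermal equilibrium with $y=6$, $Q^+=\frac32\alpha\Omega\Sigma P/\rho$,
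hydrostatic $H$ and diffusive cooling. At $\tau=10$\,s this equilibrium has
$T=9.5\times10^6$\,K at the rim and
$\Sigma=9.6\times10^3(\varpi/r)^{3/16}\,{\rm g\,cm^{-2}}$. Its mass,
$1.4\times10^{20}$\,g, is within a factor of 40 of Eq.~(\ref{eq:std}).

Gas shed from a disc may remain in orbit around the binary (Hatton et al. 2026).
To include it, let $\cD$ contain all coplanar gas within the fixed radius
$r=5\times10^9$\,cm of the centre of mass. Gas released on a parabolic orbit from
this radius takes about 1.8\,s to reach the BHs. We use $M+M'$ in $\omega$, so
that $Y=\omega(\tau_0-\tau)$, and
$\Omega^2=GM/\varpi_1^3+GM'/\varpi_2^3$, where $\varpi_{1,2}$ are the distances to
the two BHs. The frequency $\Omega$ is at most the sum of the two Keplerian
frequencies. The integral of each is largest when its BH is at the centre of the
region, so
\begin{equation}
\int\Omega\,\dd A\le4\pi(Gr)^{1/2}\left(M^{1/2}+M'^{1/2}\right).
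\end{equation}
With $T_0=10^5$\,K, Eq.~(\ref{eq:Jdisc}) gives
$J\le1.74\times10^{24}\,{\rm g\,s^{-1}}$. An interval of $10^4$\,s then limits the
two individual discs and the inner circumbinary disc together to
$2.8\times10^{-8}M_\odot+1.3\Min$.

Table~\ref{tab} collects these limits and gives others for smaller $\alpha$. For
the disc of the secondary BH, the single-disc limits change by less than 10\%.

\begin{table*}
\caption{Limits $m\le m_{\max}+b\Min$ at $\tau=10$\,s for GW150914, with the
quantities that enter Eq.~(\ref{eq:main}). In the first two rows $m_1=m_*$. In the
others $m_1=m_{\max}$.}
\label{tab}
\centering
\begin{tabular}{lcccccccc}
\hline\hline
Case & $\alpha$ & $\tau_0-\tau$ (s) & $T_0$ (K) & $Y$ & $X$ & bound on $N$ (g)
& $m_{\max}$ ($M_\odot$) & $b$\\
\hline
Any geometry & 0.1 & $4.4\times10^3$ & -- & 11\,900 & 5430 &
$2.91\times10^{29}$ & $2.3\times10^{-8}$ & 1.9\\
Any geometry & 0.01 & $4.4\times10^4$ & -- & 5110 & 2300 &
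$3.89\times10^{30}$ & $7.0\times10^{-7}$ & 1.9\\
Standard disc & 0.1 & 20 & $6\times10^5$ & 267 & 60.4 &
$1.03\times10^{24}$ & $2.6\times10^{-12}$ & 1.3\\
Standard disc & 0.01 & 190 & $6\times10^5$ & 149 & 57.1 &
$1.28\times10^{25}$ & $7.2\times10^{-11}$ & 1.7\\
Standard disc & $10^{-4}$ & $4\times10^5$ & $2\times10^5$ & 203 & 50.2 &
$1.06\times10^{29}$ & $3.6\times10^{-7}$ & 1.4\\
All discs within $5\times10^9$\,cm & 0.1 & $10^4$ & $10^5$ & 394 & 66.5 &
$1.74\times10^{28}$ & $2.8\times10^{-8}$ & 1.3\\
\hline
\end{tabular}
\end{table*}

\section{EM radiation from the remaining gas}

Without fresh supply, a flare during or after the last 10\,s can draw only on the
gas present at $\tau=10$\,s, whether that gas is later accreted or ejected. Write
the energy released as $\epsilon mc^2$. The efficiency $\epsilon$ is an input
here. Simulations of magnetically arrested flows onto nearly extremal BHs reach
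$\epsilon\simeq1.4$ (Tchekhovskoy et al. 2011).

For $\alpha=0.1$, the two discs together have a rest energy of at most about
$8\times10^{46}$\,erg in any geometry, and $10^{43}$\,erg if they are standard
discs. The GBM transient had an isotropic energy of $1.8\times10^{49}$\,erg.

With the jet model of Z16, that transient needs $10^{-4}M_\odot$, more than 100
times every entry of Table~\ref{tab}. A more generous model has $\epsilon=1$, a
radiative efficiency of 0.1 and a jet opening angle of 0.1\,rad, and needs
$5\times10^{-7}M_\odot$. This is still excluded in any geometry for $\alpha=0.1$,
and for standard discs with $\alpha=0.01$. The second and fifth rows of the table
do not exclude it.

Equation~(\ref{eq:std}) also tests existing evolutionary tracks. For their
reference parameters, the $\tau^{7/20}$ law of Kimura et al. (2017) gives
$6\times10^{-11}M_\odot$ at $\tau=10$\,s, and this value grows as the 0.78 power
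of the dead disc mass. It is already about 25 times our standard limit. The track
is therefore incompatible with heating in proportion to the total pressure,
although it respects Eq.~(\ref{eq:gennum}). The mass of about $10^{-12}M_\odot$
estimated by Huang et al. (2025) for one fallback history is of the same order as
our limit for all histories.

Dead gas does not obey Eq.~(\ref{eq:S1}). We place it outside $\cD$ and count it
in $\Min$ when it is revived. Suppose that a dead mass $m_{\rm d}$ lies within
$r(30\,{\rm s})=9.5\times10^7$\,cm at $\tau=30$\,s. Suppose also that no gas
arrives from outside, and that no active gas dies, in the next 20\,s. The revived
and the still dead gas then sum to at most $m_{\rm d}$, so the total mass at
$\tau=10$\,s is at most $2.6\times10^{-12}M_\odot+1.3m_{\rm d}$.

In the scenario of Perna et al. (2016), the swept-up gas piles up in a
magnetically active rim around an undisturbed dead interior. Our limit applies to
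that rim whatever its initial mass, so the pile-up cannot be carried to the
merger. As an illustration, spread their $5.5\times10^{-4}M_\odot$ as
$\Sigma\propto\varpi^{-3/4}$ out to only $5\times10^{10}$\,cm. Then
$m_{\rm d}=2.2\times10^{-7}M_\odot$, and about 0.05\% of the disc at most
survives.

The same inequalities say how dense the surroundings must be to change the answer.
To hold $10^{-4}M_\odot$ at $\tau=10$\,s with $\alpha=0.1$, a flow of any geometry
must be fed at a mean rate of at least $0.37M_\odot\,{\rm yr^{-1}}$ over the
preceding 74 minutes. A standard disc needs $120M_\odot\,{\rm yr^{-1}}$ over the
preceding 20\,s. If the supply is estimated by the Bondi--Hoyle rate
$4\pi G^2(M+M')^2\rho_\infty/v^3$, these rates correspond to
$\rho_\infty\simeq2.5\times10^{-14}$ and $8\times10^{-12}\,{\rm g\,cm^{-3}}$, each
multiplied by $(v/10\,{\rm km\,s^{-1}})^3$. Diffuse interstellar gas falls short
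by ten orders of magnitude or more.

\section{Summary, conclusion and discussion}

Viscous heating raises the entropy of every parcel of gas at a definite minimum
rate. Radiation removes entropy at a limited total rate, and a large mass in a
small volume can store little entropy per particle. Equation~(\ref{eq:main})
combines these three facts into a limit on the mass in which the initial state
does not appear.

For GW150914 with $\alpha=0.1$, we conclude that:
\begin{enumerate}
\item A flow of any geometry obeying Eqs.~(\ref{eq:G1}) and (\ref{eq:G2}) keeps at
most $2.3\times10^{-8}M_\odot$ around the primary ten seconds before the merger. A
standard disc keeps at most $2.6\times10^{-12}M_\odot$. These limits are about
$4\times10^3$ and $4\times10^7$ times below that of Z16, and use no EM
observation.
\item Gas supplied during the preceding 74 minutes, or the preceding 20\,s for a
standard disc, raises the limit by less than twice its own mass. Gas supplied
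earlier does not raise it at all.
\end{enumerate}

These results are consequences of the stated heating and cooling laws, which we
have not derived from magnetohydrodynamics. Simulations give $\alpha\simeq0.02$
for a radiation-dominated disc (Mishra et al. 2016), and effective values of order
0.01 from spiral shocks alone in fairly warm discs (Huang et al. 2025; Hatton et
al. 2026). Both fall within the range of Table~\ref{tab}. A flow driven by a
magnetic wind with almost no dissipation would evade the limits. Faster vertical
heat transport can be included by lowering $\kappa$ in Eq.~(\ref{eq:S3}), or by
using Eq.~(\ref{eq:gen}).

At $\tau=10$\,s the disc radius is about $14GM/c^2$, so relativistic corrections
will affect the numerical coefficients. One can instead apply Eq.~(\ref{eq:std})
at $\tau=10^3$\,s, when the radius is $43GM/c^2$. This gives
$3.4\times10^{-11}M_\odot$, and without supply the mass cannot grow afterwards.

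Finally, we have not excluded a massive ring that stays unheated within about
$10^8$\,cm of a BH, although we know of no process that would put it there. Nor do
the limits apply to delayed emission from distant circumbinary gas (de Mink \& King
2017; Martin et al. 2018), or to emission that needs no accreting gas. Within the
standard disc model, a prompt accretion-powered burst securely associated with a
BH merger would point to such a ring, or to a binary that was being fed during its
last minutes.

\end{document}
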